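\documentclass{amsproc}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Rigidity of coarse embeddings]{Rigidity of coarse embeddings for a class of right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite thick spherical building with no factor of rank one, for example a join of finite thick generalized $m$-gons with $m\ge 3$. We prove that every coarse embedding of the right-angled Coxeter group $W_\Gamma$ into itself lies at a finite distance from an isometry of the Davis complex. The same holds for coarse embeddings between two such groups, under a necessary and sufficient numerical condition. We also classify the right-angled Coxeter groups of all finite thick spherical buildings up to mutual coarse embeddability.
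\end{abstract}

\maketitle

\section{Introduction}

This paper concerns maps between right-angled Coxeter groups (RACGs) that are much more general than quasi-isometries. For a class of RACGs containing groups of every dimension at least two, we show that these maps are nevertheless close to isometries.

We write $W_\Gamma$ for the RACG of a finite simplicial graph $\Gamma$ and $\Sigma_\Gamma$ for its Davis complex (see Section 2.1). A map $f$ between metric spaces is a {\em coarse embedding} if there are nondecreasing unbounded functions $\rho_-,\rho_+$, its {\em control functions}, such that
\[\rho_-(\dist(x,y))\le \dist(f(x),f(y))\le\rho_+(\dist(x,y))\quad\text{for all }x,y.\]
Such a map need not be coarsely surjective, and its distortion is unrestricted.

Let $\cB$ be the collection of finite thick spherical buildings. These are flag complexes, and we identify them with their 1-skeleta. Each is a join of irreducible factors. A factor of rank one is a discrete set of at least three points, and the irreducible factors of rank two are the finite thick generalized $m$-gons with $m\ge3$. An irreducible example of rank $n$ is the graph of proper nonzero subspaces of $\mathbb F_q^{n+1}$, with edges given by inclusion. Let $\cB_0\subset\cB$ consist of the buildings with no factor of rank one.

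In Section 3 we attach to each irreducible factor a number $\tau\ge0$, its {\em exponent}, which is the largest root of an explicit equation. For a projective plane of order $q$ it equals $\log_q\frac{3+\sqrt5}2$. If $\Gamma\in\cB$ has rank $n$, let $\tau(\Gamma)\in\mathbb R^n$ list the exponents of the factors in decreasing order, each repeated as often as the rank of its factor. We order $\mathbb R^n$ lexicographically. By an isometry of Davis complexes we always mean a cubical isomorphism.

\begin{theorem}\label{main}
Let $\Gamma_1,\Gamma_2\in\cB_0$ have the same rank, and suppose $\tau(\Gamma_1)\le\tau(\Gamma_2)$. Then every coarse embedding $f:\Sigma_{\Gamma_1}\to\Sigma_{\Gamma_2}$ lies at a finite distance from an isometry, and this distance is bounded in terms of the two graphs and the control functions. In particular, $W_{\Gamma_1}$ coarsely embeds in $W_{\Gamma_2}$ only if $\Gamma_1\cong\Gamma_2$.
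\end{theorem}

None of the hypotheses can be dropped (see Section 6). The numerical one is automatic when $\Gamma_1=\Gamma_2$, which leads to the following statement.

\begin{corollary}\label{cor1}
Let $\Gamma\in\cB_0$. Every coarse embedding of $\Sigma_\Gamma$ into itself lies at a finite distance from an isometry. If a finitely generated group $G$ and $W_\Gamma$ coarsely embed in each other, then $G$ acts properly and cocompactly by isometries on $\Sigma_\Gamma$.
\end{corollary}

For the classification of the groups we can also allow factors of rank one.

\begin{corollary}\label{cor2}
For $\Gamma_1,\Gamma_2\in\cB$ the following are equivalent:
\begin{enumerate}
\item $W_{\Gamma_1}$ and $W_{\Gamma_2}$ coarsely embed in each other;
\item $W_{\Gamma_1}$ and $W_{\Gamma_2}$ are quasi-isometric;
\item $\Gamma_1$ and $\Gamma_2$ have the same rank, and become isomorphic when their factors of rank one are deleted.
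\end{enumerate}
\end{corollary}

Bounds and Xie \cite[Theorem 1.1 and Corollary 1.3]{BX} obtained the conclusion of Theorem \ref{main} when $f$ is a quasi-isometry and all factors have rank two. Since the lexicographic order is total, Theorem \ref{main} applies either to a given quasi-isometry or to its inverse, so it contains their results. Their proof uses the quasi-isometric rigidity of Fuchsian buildings \cite{BP,Xie} and the splitting theorem of Kapovich--Kleiner--Leeb \cite{KKL}. Both are statements about quasi-isometries, and the first is proved on the Gromov boundary, whereas $W_\Gamma$ is never hyperbolic in rank at least three. We use neither.

The idea of the proof is to follow a random apartment. The Davis complex is a building, its apartments are top-dimensional cycles, and $f$ pushes such cycles forward. The probability that the image of a random apartment passes through a given chamber is a subharmonic function of that chamber. The condition on exponents says that this function decays about as fast as a subharmonic function can. It follows that at most locations $f$ is locally onto and sends apartments to apartments, which makes it look like an isometry there. An exact count spreads this conclusion to all locations. Factors with different exponents are separated by induction.

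We now recall related work. Shepherd \cite{She} showed that for a finite thick generalized $m$-gon $\Gamma$ with $m\geq 3$, every finitely generated group quasi-isometric to $W_\Gamma$ is commensurable with it; see also Hu \cite{Hu}. Kapovich--Lukyanenko \cite{KL} studied spaces whose quasi-isometric or coarse self-embeddings are all coarsely surjective, and asked whether the quasi-isometric version holds for Bourdon's buildings. Examples and non-examples among hyperbolic spaces appear in \cite{Mer,Hak,SW}. Bader--Bensaid--Petyt \cite{BBP} constructed quasi-isometric embeddings between different Bourdon buildings. In rank two, $1+1/\tau$ is the conformal dimension of the boundary, by work of Bourdon \cite{Bou}, from which we also take the idea of measuring the set of apartments. L\'opez Neumann \cite{LN} identified $1+\tau$ as the critical exponent for top-degree $\ell^p$-homology. Lemma \ref{ineq} below can be viewed as a stability estimate for that result.

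Section 2 collects background. In Section 3 we describe $\Sigma_\Gamma$ as a building, and in Section 4 we treat quasi-isometries that preserve enough apartments. The main results are proved in Section 5. Section 6 gives examples of non-rigid maps.

\section{Preliminaries}

\subsection{Right-angled Coxeter groups}

The group $W_\Gamma$ has one generator of order two for each vertex of $\Gamma$, and its remaining defining relations say that adjacent vertices commute. The Davis complex $\Sigma_\Gamma$ is the CAT(0) cube complex whose 1-skeleton is the Cayley graph. All its vertex links are copies of the flag complex of $\Gamma$, and joins of graphs give products of Davis complexes \cite{Dav}.

We use two standard facts about CAT(0) cube complexes. The edge distance from a vertex to a convex subcomplex is the number of hyperplanes separating them. Finitely many pairwise intersecting convex subcomplexes have a common vertex (the Helly property).

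\subsection{Buildings}

Our references are \cite{AB,Ron}. In a building of type $(W,S)$ we write $\delta$ for the Weyl distance, $\ell$ for word length and $\dist=\ell\circ\delta$ for the gallery distance. Balls $B(d,R)$ and neighborhoods $N_R(\cdot)$ refer to $\dist$. For $u,w\in W$ we write $u\le w$ if $\ell(w)=\ell(u)+\ell(u^{-1}w)$. Equivalently, every wall separating $1$ from $u$ also separates $1$ from $w$. We need the following facts.
\begin{enumerate}
\item[(B1)] A gallery from $c$ to $d$ of reduced type $s_1\cdots s_k$ has $\delta(c,d)=s_1\cdots s_k$, and each reduced word for $\delta(c,d)$ is the type of exactly one such gallery. A panel of type $s$ has a unique chamber $d_0$ nearest to $c$, and its other chambers are at Weyl distance $\delta(c,d_0)s$ from $c$. We call $d_0$ the {\em top} of the panel with respect to $c$.
\item[(B2)] Every map from a subset of $W$ to the building that preserves $\delta$ extends to such a map on $W$. The {\em apartments} are the images of these extensions.
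\item[(B3)] If two apartments share a chamber, their common chambers form a gallery-convex set, which is fixed by an isomorphism between them. A gallery-convex subset of an apartment is an intersection of half-apartments.
\end{enumerate}
In a finite thick spherical building all panels of type $i$ lie in the same number $q_i+1\ge3$ of chambers, and $q_i=q_j$ when the entry $m_{ij}$ of the Coxeter matrix is odd.

\subsection{Cycles}

A {\em cycle} in an $n$-dimensional cube complex is a cellular $n$-cycle with integer coefficients and possibly infinite support. We regard it as a function $J$ on the $n$-cubes, each given a fixed orientation.

\begin{lemma}\label{chain}
Let $X,X'$ be CAT(0) cube complexes of bounded valence with $\dim X'\le\dim X=n$. A coarse embedding $f:X\to X'$ induces a homomorphism $f_*$ on $n$-cycles with the following properties, where $R_0$ depends only on $X$, $X'$ and the control functions.
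\begin{enumerate}
\item For each $n$-cube $e$, $f_*J(e)$ is a fixed linear combination of the values $J(d)$ with $\dist(f(d),e)\le R_0$.
\item For each $n$-cube $d$, $J(d)$ is a fixed linear combination of the values $f_*J(e)$ with $\dist(f(d),e)\le R_0$.
\item Maps at finite distance induce the same homomorphism, $(gf)_*=g_*f_*$, and a cubical embedding induces the usual push-forward.
\end{enumerate}
In particular, $f(\supp J)$ and $\supp f_*J$ are at uniformly bounded Hausdorff distance, and $\dim X'=n$ if $X$ carries a nonzero cycle.
\end{lemma}

\begin{proof}
This is the usual acyclic carrier argument; compare \cite{KK}. We may assume that $f$ sends vertices to vertices. The cubical convex hull of a bounded set is contractible, with controlled diameter. Induction on skeleta therefore gives a chain map $F$, with bounded coefficients, which carries each cube into the hull of the images of its vertices. Put $f_*J=FJ$. Two such chain maps at finite distance are joined by a chain homotopy of bounded displacement. There are no $(n+1)$-cubes, so they agree on $n$-cycles. This proves (1) and (3).

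A coarse inverse of $f$ is defined on the union of the carriers, and in the same way it gives a chain map $G$ from this subcomplex to $X$. The composition $GF$ has bounded displacement, so $GFJ=J$. This proves (2).
\end{proof}

\section{The Davis complex as a building}

Let $\Gamma\in\cB$ have type set $I$, Coxeter matrix $(m_{ij})$, Weyl group $W_0$ and rank $n=|I|$. Put $\Sigma=\Sigma_\Gamma$. Sending each generator to its type defines a homomorphism $W_\Gamma\to(\mathbb Z/2)^I$, and hence a map $\Sigma\to[0,1]^I$ that is an isomorphism on each $n$-cube. We call the $n$-cubes {\em chambers} and the $(n-1)$-cubes {\em panels}. Each panel is labeled by a facet of $[0,1]^I$, that is, by an element of $S=I\times\{0,1\}$. The label-preserving automorphisms act cocompactly. Let $W$ be the Coxeter group on $S$ given by
\[m_{(i,a)(j,b)}=m_{ij}\quad(i\ne j),\qquad m_{(i,0)(i,1)}=\infty .\]
For generalized polygons the next statement is \cite[Theorem 4.5]{BX}. Constructions of this kind go back to Davis \cite{Dav2}.

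\begin{prop}\label{building}
The chambers of $\Sigma$ form a thick building of type $(W,S)$.
\end{prop}

\begin{proof}
A residue of spherical type is the set of chambers containing a given cube, so it is isomorphic to a residue of $\Gamma$. A residue of type $\{(i,0),(i,1)\}$ consists of the chambers along an intersection of $n-1$ hyperplanes, and this intersection is a tree without leaves. Thus we have a connected chamber system of type $(W,S)$ whose spherical residues are buildings. By a theorem of Tits (\cite{Tits}, \cite[Theorem 4.9]{Ron}), the universal 2-cover of such a system is a building. Buildings are simply 2-connected, so the covering map is bijective on each spherical residue. Gluing cubes therefore turns it into a connected covering space of $\Sigma$. As $\Sigma$ is simply connected, the cover is trivial.
\end{proof}

From now on we regard maps between Davis complexes as maps between their sets of chambers, with the gallery distance. An apartment $A$ supports a cycle $[A]$ with values $\pm1$, unique up to sign, and every cycle supported on $A$ is a multiple of $[A]$. The support of a cycle never contains exactly one chamber of a panel.

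Put $q_s=q_i$ for $s=(i,a)$. Conjugate generators have the same value, so each wall $M$ has a weight $q_M$. Let $q_w$ be the product of the weights of the walls separating $1$ from $w$. It is the number of chambers at Weyl distance $w$ from a given chamber. We have $q_{uw}\le q_uq_w$, with equality when $\ell(uw)=\ell(u)+\ell(w)$.

\begin{definition}
If $\Gamma$ is irreducible, its {\em exponent} $\tau$ is the infimum of the numbers $t$ for which $\sum_{w\in W}q_w^{-t}$ converges.
\end{definition}

In rank one $\tau=0$. In higher rank $W$ contains a hyperbolic triangle group, so $0<\tau<\infty$. The series diverges at $t=\tau$. Indeed, the sums $a_k(t)=\sum_{\ell(w)=k}q_w^{-t}$ are submultiplicative in $k$, so an inequality $a_k(\tau)<1$ would give convergence for some $t<\tau$. By Steinberg's formula \cite[Chapter 17]{Dav}, $\tau$ is therefore the largest real root of
\[\sum_{K\subset I}\frac{(-2)^{|K|}}{\sum_{w\in \langle K\rangle}q_w^{\,t}}=0,\]
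where $\langle K\rangle$ is the standard subgroup of $W_0$.

If $H\subset W$ is a half-apartment with reflection $\sigma$, then $W=H\cup\sigma H$ and $q_{\sigma w}\le q_\sigma q_w$. Hence
\begin{equation}\label{half}
\sum_{w\in W}q_w^{-t}\le(1+q_\sigma^{\,t})\sum_{w\in H}q_w^{-t}\qquad(t\ge0).
\end{equation}

An apartment is a CAT(0) cube complex whose vertex links are Coxeter complexes of $W_0$. Its walls are the fixed sets of the reflections in $W$. They are unions of panels and should not be confused with hyperplanes. Walls and closed half-apartments are convex subcomplexes. We write $H^-$ for the half-apartment opposite to $H$.

\begin{lemma}\label{deep}
Let $\Gamma\in\cB_0$ and let $H$ be a half-apartment of an apartment $A$.
\begin{enumerate}
\item If $H$ lies in a bounded neighborhood of a gallery-convex set $C\subset A$, then $H\subset C$.
\item For each $R$ there is $R'$, independent of $H$, such that every chamber of $H$ is within $R'$ of a chamber of $H$ at distance at least $R$ from $H^-$.
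\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a half-apartment of $A$ and $x$ a vertex of $H$ not in $K$. We claim that $x$ has a neighbor in $H$ that is farther from $K$. Take an edge $a$ at $x$, of type $i$ say, whose hyperplane separates $x$ from $K$. At least half of the chambers of $A$ at $x$ lie in $H$. At most a third of them contain $a$, because $m_{ij}\ge3$ for some $j$. So $H$ contains an edge $b\ne a$ of type $i$ at $x$. Hyperplanes of the same type are disjoint, so crossing $b$ increases the distance from $K$.

Iterating the claim gives (1) when $C$ is a half-apartment, and then in general by (B3). Taking $K=H^-$ gives (2).
\end{proof}

The next lemma is an explicit form of the rank one behavior of irreducible Coxeter groups; compare \cite{CF}.

\begin{lemma}\label{neck}
Let $\Gamma$ be irreducible of rank at least two. There is $L_0$ such that for each $w\in W$ there is a half-apartment $H$, whose wall passes within $L_0$ of $w$, with the following property. Every minimal gallery from $1$ to an element of $H$ contains an element $b\ge w$ with $\ell(b)\le\ell(w)+L_0$.
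\end{lemma}

\begin{proof}
Choose a walk $i_1,\dots,i_{2k}$ in the Coxeter diagram of $W_0$, each half of which visits every node. Take a minimal gallery from $1$ to $w$ and extend it by $2k$ blocks, the $j$th being an alternating word of length six in $(i_j,0)$ and $(i_j,1)$. At least one of these two letters lengthens any given element of $W$. Starting each block with such a letter keeps the gallery minimal. Let $z$ be its last element. We call the four middle walls of each block {\em marked}.

We first show that consecutive marked walls are disjoint, and that no wall meets all marked walls of the first $k$ blocks, or all those of the last $k$ blocks. Let $\Omega=\{\cos(j\pi/|W_0|):j\in\mathbb Z\}$, and choose $\lambda$ so that $\lambda|x|>1$ for all nonzero $x\in\Omega$. Give $\mathbb R^S$ the symmetric form with $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{st})$ for $m_{st}<\infty$ and $\langle\alpha_s,\alpha_t\rangle=-\lambda$ otherwise. The reflections in the basis vectors $\alpha_s$ define a representation of $W$. In this way each wall determines a vector $\pm\beta$ with $\langle\beta,\beta\rangle=1$. If two walls meet, the product of their reflections fixes a vertex and has order dividing $|W_0|$. The inner product of their vectors then lies in $\Omega$.

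A block starting at $u$ with the letters $s,s'$ has vectors $u\gamma_1,\dots,u\gamma_6$, where
\[\gamma_1=\alpha_s,\qquad\gamma_2=\alpha_{s'}+2\lambda\alpha_s,\qquad\gamma_{j-1}+\gamma_{j+1}=2\lambda\gamma_j.\]
Its walls are pairwise disjoint, as they belong to an infinite dihedral group. For consecutive blocks with indices $i,i'$, the fifth wall of the first and the second wall of the next have inner product $\pm(1+2\lambda)^2\cos(\pi/m_{ii'})$. This is not in $\Omega$, so these walls are disjoint too. Now suppose a wall with vector $\beta$ meets the four marked walls of a block. The recurrence and the choice of $\lambda$ give $\langle\beta,u\gamma_3\rangle=\langle\beta,u\gamma_4\rangle=0$. So $u^{-1}\beta$ is orthogonal to $\alpha_s,\alpha_{s'}$ and is fixed by $s,s'$. If this happened for the first or the last $k$ blocks, a translate of $\beta$ would be orthogonal to the whole basis, contradicting $\langle\beta,\beta\rangle=1$.

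The half-apartments that contain $z$ and are bounded by marked walls are thus nested. Let $H_1$ be the first, $H_2$ the last one in block $k$, and $H$ the last of all. Consider a minimal gallery from $1$ to $x\in H$. Let $b$ be its first element in $H_2$, and $b'$ the preceding element.

A wall that separates $1$ from $w$ but not from $b$ would separate two chambers of $H_1^-$, namely $1$ and $w$, and two chambers of $H_2$, namely $b$ and $z$. It would then meet all marked walls of the first $k$ blocks. Hence $w\le b$. Likewise, a wall that separates $1$ from $b$ but not from $z$ would separate $1,b'\in H_2^-$ and also $x,z\in H$. It would meet all marked walls of the last $k$ blocks. Hence $b\le z$, and we can take $L_0=12k$.
\end{proof}

Given a base chamber $c$, let $\cA_c$ be the set of apartments containing $c$, and put $p(d)=1/q_{\delta(c,d)}$.

\begin{lemma}\label{measure}
There is a probability measure $\mu_c$ on $\cA_c$ with the following properties.
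\begin{enumerate}
\item $\mu_c\{A:d\in A\}=p(d)$ for every chamber $d$.
\item Let $\mathcal E\subset\cA_c$ be nonempty. Suppose that membership in $\mathcal E$ depends only on the intersection with $B(c,R)\cup B(d,R)$, and that all members meet $B(d,R)$. Then $\mu_c(\mathcal E)/p(d)$ belongs to a finite set of positive numbers depending only on $\Gamma$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\cA_c$ with the set of $\delta$-preserving maps $\iota:W\to\Sigma$ with $\iota(1)=c$. Let $C\subset W$ be a finite gallery-convex set containing $1$, and let $w\notin C$ be adjacent to $C$ across a wall $M$. Since $C$ lies on one side of $M$, a $\delta$-preserving map on $C$ has exactly $q_M$ extensions to $C\cup\{w\}$. By (B1) and (B2) each of these extends uniquely to the convex hull. So the uniform measures on the sets of restrictions $\iota|_C$ are consistent, and they define $\mu_c$. For a finite set $K\ni1$, each possible restriction $\iota|_K$ has probability $\prod q_M^{-1}$, the product being over the walls that separate two elements of $K$. This gives (1).

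For (2) take $K=B(1,R)\cup B(\delta(c,d),R)$. Since $\delta(c,\cdot)$ does not increase distances, membership in $\mathcal E$ depends only on $\iota|_K$. Each restriction has probability $p(d)/N$, where the integer $N$ is bounded in terms of $R$. By (1), $\mu_c(\mathcal E)/p(d)$ is also bounded in terms of $R$.
\end{proof}

Note that $p(d)\le2^{-\dist(c,d)}$. So if $d\ne c$, some apartment contains $c$ but not $d$. If $\dist(c,d)$ is large compared with $R$, some apartment contains $c$ and misses $B(d,R)$.

\begin{lemma}\label{match}
Let $\Gamma_1,\Gamma_2\in\cB$ have the same rank and let $f:\Sigma_{\Gamma_1}\to\Sigma_{\Gamma_2}$ be a coarse embedding. There is $R_1$, depending only on the graphs and the control functions, such that $\dist(f(x),e)\le R_1$ whenever the chambers $x,e$ satisfy $f_*J(e)=\pm J(x)$ for all cycles $J$. In particular, an isometry at finite distance from $f$ is at distance at most $R_1$.
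\end{lemma}

\begin{proof}
By Lemma \ref{chain}(1), every apartment containing $x$ meets the set $f^{-1}(B(e,R_0))$, whose diameter is uniformly bounded. By the remark above, $x$ is uniformly close to this set. The last assertion follows from Lemma \ref{chain}(3).
\end{proof}

\section{Quasi-isometries that preserve apartments}

We will need to let the base chamber go to infinity. An {\em orientation} $\omega$ is a choice of a top in each panel for which there are chambers $c_k$ such that, in any given panel, the chosen top is the top with respect to $c_k$ for all large $k$. Let $\cA_\omega$ be the set of apartments that contain the top of each of their panels. If $c_k=c$ for all $k$, then $\cA_\omega=\cA_c$. Apartments {\em converge} if they eventually agree on each ball. Intersections of apartments are understood as sets of chambers.

\begin{lemma}\label{flip}
Let $\omega$ and $c_k$ be as above.
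\begin{enumerate}
\item Every chamber lies in a member of $\cA_\omega$, and every member of $\cA_\omega$ is a limit of apartments $A_k\in\cA_{c_k}$.
\item Every wall of $A\in\cA_\omega$ bounds a half-apartment of the form $A\cap B$ with $B\in\cA_\omega$.
\item If $A,B\in\cA_\omega$ share a chamber, there is a sequence $A=A_0,A_1,\dots$ in $\cA_\omega$ that ends at $B$ or converges to $B$, such that each $A_j$ contains $A\cap B$ and each $A_j\cap A_{j+1}$ is a half-apartment.
\item Let $D$ be a nonempty set of chambers. If in each panel $D$ contains either no chamber, or the top and exactly one other, then $D$ contains a member of $\cA_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apartments containing $c_k$ and a fixed chamber subconverge to a member of $\cA_\omega$. Now let $C$ be a finite gallery-connected subset of $A\in\cA_\omega$ and let $d\in C$. For large $k$, one of any two adjacent chambers of $C$ is the top of their panel with respect to $c_k$. Hence $\delta(c_k,x)=\delta(c_k,d)\delta(d,x)$ for $x\in C$, and by (B2) some apartment contains $C$ and $c_k$. This proves (1).

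Let $\pi$ be a panel of $A$ with top $d$, let $H\ni d$ be the half-apartment with $\pi$ on its wall, and let $e\notin A$ be a chamber of $\pi$. The set $H\cup\{e\}$ is $\delta$-isometric to a subset of $W$, and for $C\subset H$ the argument above applies to $C\cup\{e\}$. In the limit we obtain a member of $\cA_\omega$ containing $H\cup\{e\}$. By (B3) it meets $A$ in $H$. This proves (2).

For (3), fix $x\in A\cap B$. If $A_j\ne B$, take $e\in B\setminus A_j$ nearest to $x$, and a neighbor $d\in B$ of $e$ that is closer to $x$. The top of their panel lies in $A_j\cap B$, so it is $d$. The corresponding half-apartment $H\subset A_j$ contains $A_j\cap B$ by (B3). Choose $A_{j+1}\in\cA_\omega$ containing $H\cup\{e\}$.

For (4), each $s\in S$ acts on $D$ by exchanging $s$-adjacent chambers. On a finite residue of type $\{s,t\}$ that meets $D$, the tops are those with respect to one chamber $c$ of the residue. Passing repeatedly to tops shows that $c\in D$. It also shows, by induction on length, that $\delta(c,\cdot)$ is injective on the part of $D$ in the residue. This map is equivariant, so $(st)^{m_{st}}$ acts trivially. Thus $W$ acts on $D$. By (B1) each orbit is an apartment, and it clearly belongs to $\cA_\omega$.
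\end{proof}

\begin{prop}\label{apart}
Let $\Gamma_1,\Gamma_2\in\cB_0$ and let $g:\Sigma_{\Gamma_1}\to\Sigma_{\Gamma_2}$ be a quasi-isometry. Suppose there are orientations $\omega,\omega'$ and a bijection $A\mapsto A'$ from $\cA_\omega$ to $\cA_{\omega'}$ with $g_*[A]=\pm[A']$. Then $g$ lies at a finite distance from an isometry.
\end{prop}

\begin{proof}
The hypotheses also hold for a coarse inverse of $g$. We call two sets {\em close} if their Hausdorff distance is bounded independently of the apartments involved. By Lemma \ref{chain}, $g(A)$ is close to $A'$, and the bijection preserves convergence in both directions.

\smallskip
Step 1: The image of each half-apartment of $A$ is close to a half-apartment of $A'$.

Suppose $A,B\in\cA_\omega$ share a half-apartment $H$. If $x\in H$ is far from the wall of $H$, then $A$ and $B$ agree on a large ball about $x$. So $A'$ and $B'$ agree on a large ball about $g(x)$. By Lemma \ref{deep}(2),
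\begin{equation}\label{star}
g(H)\text{ lies in a uniformly bounded neighborhood of }A'\cap B'.
\end{equation}
Now assume $A\cap B=H$. Join $A'$ to $B'$ by a sequence $A_j'$ as in Lemma \ref{flip}(3), and let $A_j\in\cA_\omega$ be the corresponding apartments. For $x\in H$ far from the wall, $A_j'$ agrees with $A'$ on a large ball about $g(x)$, so $x\in A_j$ by Lemma \ref{chain}(2). Lemma \ref{deep} now gives $H\subset A_j$ for all $j$.

Fix a panel on the wall of $H$. The apartments $A$ and $B$ differ at this panel, so $A_j$ and $A_{j+1}$ differ there for some $j$. Then $A_j\cap A_{j+1}=H$, while $H'=A_j'\cap A_{j+1}'$ is a half-apartment. By \eqref{star} for $g$ and for its inverse, $g(H)$ is close to $H'$. By \eqref{star} for the pair $A,A_j$ and Lemma \ref{deep}(1), we have $H'\subset A'$. The chambers of $A$ far from $H$ correspond to those of $A'$ far from $H'$, so by Lemma \ref{deep}(2) the set $g(H^-)$ is close to $H'^-$. By Lemma \ref{flip}(2) this covers all half-apartments.

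\smallskip
Step 2: There is a unique cubical isomorphism $\phi_A:A\to A'$ at finite distance from $g$, and this distance is uniformly bounded.

Step 1 and Lemma \ref{deep}(1) give a bijection between the half-apartments of $A$ and those of $A'$ that preserves inclusions and opposites. Two distinct walls are disjoint exactly when they bound nested half-apartments, so disjointness is preserved. The walls through a vertex have no other common point. By the Helly property, vertices therefore correspond to maximal families of pairwise intersecting walls. We obtain a bijection $\phi_A$ on vertices that preserves incidence with walls. A vertex off a wall $M$ lies on some wall disjoint from $M$, so $\phi_A$ also preserves the side of $M$ on which a vertex lies.

Let $V$ be the image of the vertex set of a chamber. No wall strictly separates two points of $V$. Choose a chamber $d'$ of $A'$ that minimizes the number of walls having $d'$ on one side and a point of $V$ strictly on the other. If $V\not\subset d'$, one of these walls contains a panel of $d'$, and crossing that panel lowers the number. So $V\subset d'$. By symmetry $\phi_A$ takes chambers onto chambers. Every cube is an intersection of chambers, so $\phi_A$ is a cubical isomorphism.

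If $x$ is a vertex of $A$, then $g(x)$ is near a vertex $y\in A'$ that is uniformly near each wall through $\phi_A(x)$. By the Helly property, each hyperplane separating $y$ from $\phi_A(x)$ separates $y$ from one of these walls. So $\dist(y,\phi_A(x))$ is uniformly bounded.

The reflections of $A$ are the nontrivial automorphisms that fix a panel pointwise, so every automorphism permutes the walls. An automorphism of bounded displacement preserves each half-apartment by Lemma \ref{deep}(1), and is therefore trivial. This gives uniqueness.

\smallskip
Step 3: The maps $\phi_A$ fit together.

Suppose first that $A\cap B=H$ is a half-apartment. By \eqref{star} and Lemma \ref{deep}(1), the half-apartments $\phi_A(H)$ and $\phi_B(H)$ lie in $A'\cap B'$ and are equal. The automorphism $\phi_B^{-1}\phi_A$ of $H$ extends by reflection to an automorphism of $A$ of bounded displacement. So $\phi_A=\phi_B$ on $H$. Next, if $A_j$ converges to $B$, then $\phi_{A_j}$ converges to $\phi_B$, by the uniform bound and the uniqueness in Step 2. Lemma \ref{flip}(3) now shows that the restriction of $\phi_A$ to a chamber does not depend on $A$.

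These restrictions agree on panels, because each chamber of a panel lies in a member of $\cA_\omega$ together with the top. The chambers containing a given cube are connected through panels containing that cube, so we obtain a cubical map $\Sigma_{\Gamma_1}\to\Sigma_{\Gamma_2}$ at finite distance from $g$. The maps $\phi_A^{-1}$ define its inverse.
\end{proof}

To verify the hypothesis of Proposition \ref{apart} we will use the following observation.

\begin{lemma}\label{contain}
Let $g$ be a quasi-isometry between two of our Davis complexes, and let $A,A'$ be apartments with $A'\subset\supp g_*[A]$. Then $g_*[A]=\pm[A']$.
\end{lemma}

\begin{proof}
The apartment $A'$ lies in a bounded neighborhood of $g(A)$. So there is a coarse embedding $h:A'\to A$ with $gh$ at finite distance from the inclusion. Then $h_*[A']=k[A]$ for an integer $k$, and $[A']=k\,g_*[A]$ forces $k=\pm1$.
\end{proof}

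\section{Proof of main results}

Until the end of Lemma \ref{split} we fix $\Gamma_1,\Gamma_2\in\cB$ of rank $n$ with $\tau(\Gamma_1)\le\tau(\Gamma_2)$, and a coarse embedding $f:\Sigma_1\to\Sigma_2$ between their Davis complexes. We let $\tau$ be the largest exponent of a factor of $\Gamma_2$, assume $\tau>0$, and put $r_0=1+\tau$. The parameter $r$ always lies in $[r_0,r_0+1]$. A panel is {\em critical} if its label belongs to a factor of exponent $\tau$.

Choose base chambers $c\in\Sigma_1$ and $c'\in\Sigma_2$, with weight functions $p$ and $p'$. For a set $F$ of chambers of $\Sigma_1$ put $|F|_r=\sum_{d\in F}p(d)^r$, and similarly in $\Sigma_2$. The total weight $|\Sigma_1|_r=\sum_wq_w^{1-r}$ is finite for $r>r_0$. We call $F$ {\em negligible} if $|F|_r/|\Sigma_1|_r\to0$ as $r\downarrow r_0$. This does not depend on $c$, since a change of $c$ changes $p$ by a bounded factor.

Let $v$ be a nonnegative function on the chambers of $\Sigma_2$. We call $v$ {\em subharmonic} if $v(e_0)\le v(e_1)+\dots+v(e_q)$ for each panel $\pi$, where $e_0$ is the top and $e_1,\dots,e_q$ are the other chambers. In that case the {\em defect}
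\[\df_r(\pi)=q^{r-1}\sum_{j=1}^qv(e_j)^r-v(e_0)^r\]
is nonnegative. By strict convexity it vanishes exactly when $v(e_j)=v(e_0)/q$ for all $j\ge1$, that is, when $v/p'$ is constant on $\pi$. We then call $\pi$ {\em regular}.

We say that a chamber $e$ lies {\em over} $w$ if $\delta(c',e)=w$, and put $\Psi(e)=q_w^{r-1}v(e)^r$. A panel lies over the pair $(w,u)$ if its top lies over $u$ and its other chambers lie over $w$. For such a panel,
\begin{equation}\label{tele}
\Psi(e_1)+\dots+\Psi(e_q)-\Psi(e_0)=q_u^{r-1}\df_r(\pi).
\end{equation}

\begin{lemma}\label{ineq}
For each $\epsilon>0$ there are $L,\eta>0$ such that
\[\sum_{\pi\in\Pi}\df_r(\pi)\le\epsilon\sum_{e\in N_{2L}(\Pi)}v(e)^r\]
for every subharmonic $v$, every set $\Pi$ of critical panels and every $r\le r_0+\eta$.
\end{lemma}

\begin{proof}
We can treat each factor of exponent $\tau$ separately, and each of its parallel copies separately. So assume that $\Gamma_2$ is irreducible. Let $D(w,u)$ be the total defect of the panels of $\Pi$ over $(w,u)$. Let $V(x)$ be the sum of $v^r$ over the chambers of $N_{2L}(\Pi)$ that lie over $x$.

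Consider a gallery $x=x_0>x_1>\dots>x_l$ in $W$ with $l\le L$. Joining each chamber over $x_j$ to the top of its panel over $(x_j,x_{j+1})$ produces a forest whose leaves lie over $x$. Sum \eqref{tele} over the trees that involve a panel of $\Pi$. Their leaves lie in $N_{2L}(\Pi)$, so
\[\sum_{j<l}(q_{x_{j+1}}/q_x)^{r-1}D(x_j,x_{j+1})\le V(x).\]
Now choose the gallery at random. At each step move to one of the at most $n$ shorter neighbors, chosen uniformly, and stop at $1$ or after $L$ steps. Take expectations and sum over $x\in W$. It suffices to show that the resulting coefficient of each $D(w,u)$ is at least $1/\epsilon$.

Let $H$ be the half-apartment given by Lemma \ref{neck} for $w$. Let $x=wy\in H$ with $\ell(y)<L$. The walk from $x$ reaches some $b\ge w$ with $\ell(b)\le\ell(w)+L_0$. From the first such $b$ it continues to $w$ and then to $u$ with probability at least $n^{-L_0-1}$. Since $q_x=q_wq_y$, the coefficient of $D(w,u)$ is at least a fixed positive constant times
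\[\sum_{y\in w^{-1}H,\ \ell(y)<L}q_y^{1-r}.\]
Only finitely many half-apartments occur as $w^{-1}H$. For each of them the full sum diverges at $r=r_0$, by \eqref{half}. We can therefore choose $L$ large and then $\eta$ small.
\end{proof}

We apply this to the images of random apartments. Let $\cU\subset\cA_c$ be a nonempty set for which membership depends only on the intersection with some ball. Define
\[v_{\cU}(e)=\mu_c\{A\in\cU: e\in\supp f_*[A]\}.\]
For each $A$ and each panel, the number of non-top chambers in $\supp f_*[A]$ is at least the number of top chambers in it. So $v_\cU$ is subharmonic. At a regular panel the two numbers agree for almost every $A\in\cU$, and hence for every $A\in\cU$ by Lemma \ref{measure}(2). Thus:
\begin{equation}\label{section}
\parbox{0.8\textwidth}{for every $A\in\cU$, the support of $f_*[A]$ contains either no chamber of a given regular panel, or its top and exactly one other.}
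\end{equation}
Lemmas \ref{chain}(1) and \ref{measure}(1) also give
\begin{equation}\label{upper}
v_\cU(e)\le\sum_{\dist(f(d),e)\le R_0}p(d).
\end{equation}
This sum has boundedly many terms, and each $d$ occurs for boundedly many $e$. Finally, by Lemma \ref{chain}(2), if $d$ lies in a member of $\cU$, then $v_\cU$ is positive somewhere in $B(f(d),R_0)$.

\begin{lemma}\label{thin}
Fix $\cU$ and $R$. Let $E$ be the set of chambers $d$ such that $f(d)$ is within $R$ of a critical panel that is not regular for $v_\cU$. For each $\epsilon>0$ there are $L,\eta>0$ such that $|F|_r\le\epsilon|N_L(F)|_r$ for all $F\subset E$ and $r\le r_0+\eta$. In particular, $E$ is negligible.
\end{lemma}

\begin{proof}
Let $\pi$ be a panel within $R$ of $f(d)$. By Lemma \ref{measure}(2), the values of $v_\cU/p(d)$ on $\pi$ lie in a finite set independent of $d$ and $\pi$. So if $\pi$ is not regular, then $p(d)^r\le C\df_r(\pi)$ for a constant $C$. Let $\Pi$ be the set of critical non-regular panels within $R$ of $f(F)$. Lemma \ref{ineq} and \eqref{upper} give
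\[|F|_r\le C_1\sum_{\pi\in\Pi}\df_r(\pi)\le C_1\epsilon\sum_{e\in N_{2L}(\Pi)}v_\cU(e)^r\le C_2\epsilon\,|N_{L'}(F)|_r .\]
Here $L'$ depends on $L$, while $C_1$ and $C_2$ are independent of $\epsilon$, $L$, $F$ and $r$.
\end{proof}

The next lemma passes from most locations to all of them. With $R_1$ as in Lemma \ref{match}, call a chamber $d\in\Sigma_1$ {\em good} if there is an isometry $\phi:\Sigma_1\to\Sigma_2$ such that $f_*J=\phi_*J$ on $B(f(d),R_0+2R_1)$ for all cycles $J$. Otherwise call $d$ {\em bad}.

\begin{lemma}\label{global}
If $\Gamma_1,\Gamma_2\in\cB_0$ and the set of bad chambers is negligible, then $f$ lies at a finite distance from an isometry.
\end{lemma}

\begin{proof}
Good chambers exist, so $\Sigma_1\cong\Sigma_2$ and $|\Sigma_1|_r=|\Sigma_2|_r$. Let $E'$ be the set of chambers within $R_0$ of the image of a good chamber. For $e\in E'$ there is a chamber $x(e)=\phi^{-1}(e)$ with $f_*J(e)=\pm J(x(e))$ for all $J$. It is unique because apartments separate chambers. If $x(e)=x(\tilde e)$, then $\dist(e,\tilde e)\le2R_1$, so a single isometry $\phi$ serves for both and $e=\tilde e$.

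Choose the base chambers so that $c'\in E'$ and $c=x(c')$, and put $v=v_{\cA_c}$. Then $v(e)=p(x(e))$ on $E'$, and in particular $v(c')=1$. Outside $E'$ only bad chambers contribute to \eqref{upper}. Hence
\begin{equation}\label{sharp}
\sum_ev(e)^r\le(1+o(1))|\Sigma_2|_r\qquad\text{as }r\downarrow r_0.
\end{equation}
Let $m_r(w)$ be the sum of $\Psi$ over the chambers over $w$, which is the average of $(q_wv)^r$ over these chambers. By \eqref{tele} it is monotone in $w$, and $m_r(1)=1$. Jensen's inequality gives $m_r\ge m_{r_0}^{r/r_0}\ge m_{r_0}$.

Suppose some panel, critical or not, fails to be regular. Then there are $w$ and $\theta>0$ such that $m_{r_0}(y)\ge1+\theta$ for all $y\ge w$. By Lemma \ref{neck}, the set of these $y$ contains a product of half-apartments, one from each factor. So \eqref{half} gives $\theta'>0$, independent of $r$, with
\[\sum_ev(e)^r=\sum_yq_y^{1-r}m_r(y)\ge(1+\theta')|\Sigma_2|_r .\]
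This contradicts \eqref{sharp}. Hence all panels are regular and $v=p'$. As $v$ is positive everywhere, $f$ is coarsely surjective and so is a quasi-isometry. By \eqref{section} and Lemmas \ref{flip}(4) and \ref{contain}, for each $A\in\cA_c$ there is $A'\in\cA_{c'}$ with $f_*[A]=\pm[A']$.

Let $\bar f$ be a coarse inverse, so that $\bar f_*=f_*^{-1}$. Define $\bar v$ on $\Sigma_1$ from $\bar f$ and $\cA_{c'}$. Two applications of \eqref{upper} show that $\bar v/p$ is bounded. For $e\in E'$ we have $\bar v(x(e))=p'(e)=p(x(e))$. Moreover $|x(E')|_r=\sum_{e\in E'}v(e)^r=(1-o(1))|\Sigma_1|_r$. So $\bar v(c)=1$ and $\bar v$ also satisfies \eqref{sharp}. The argument above shows that $\bar f_*$ takes members of $\cA_{c'}$ to members of $\cA_c$. Proposition \ref{apart} completes the proof.
\end{proof}

We will find good chambers by taking limits. Given chambers $d_k\in\Sigma_1$, choose label-preserving automorphisms $\gamma_k,\gamma_k'$ such that $\gamma_k^{-1}d_k$ and $\gamma_k'f(d_k)$ remain bounded. Along a subsequence, the maps $f_k=\gamma_k'f\gamma_k$ and the associated chain maps are eventually constant on each ball. We call the resulting coarse embedding $g$ a {\em limit of $f$ along} $(d_k)$. On any given ball, $f_{k*}J=g_*J$ for all $J$ once $k$ is large. So if $g$ is at finite distance from an isometry, some $d_k$ is good.

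A finite union of negligible sets is negligible. Given countably many negligible sets, any set that is not negligible therefore contains a sequence that eventually avoids each of them.

\begin{prop}\label{equal}
Suppose that all factors of $\Gamma_1$ and $\Gamma_2$ have exponent $\tau$ and that $f$ is a quasi-isometry. Then $f$ lies at a finite distance from an isometry.
\end{prop}

\begin{proof}
All panels are now critical. Let $v=v_{\cA_c}$, and define $\bar v$ in the same way from a coarse inverse $\bar f$. Let $E'\subset\Sigma_2$ be one of the sets obtained by applying Lemma \ref{thin} to $\bar f$ and $\bar v$. We claim that $f^{-1}(E')$ is negligible.

Given $\epsilon$, take $L$ from Lemma \ref{thin} for $E'$. Remove from $f^{-1}(E')$ the negligible set of those $d$ for which some panel within $L+R_0$ of $f(d)$ is not regular for $v$. Call the remainder $F$. For $d\in F$ the ratio $v/p'$ is constant on $B(f(d),L+R_0)$. In particular $v(f(d))>0$, and so $p(d)\le Cv(f(d))$ by Lemma \ref{measure}(2). Let $F'_\lambda$ be the part of $f(F)$ on which $v/p'=\lambda$. The sets $N_L(F_\lambda')$ are pairwise disjoint. For $r$ near $r_0$ we get
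\[|F|_r\le C_1\sum_\lambda\lambda^r|F'_\lambda|_r\le C_1\epsilon\sum_\lambda\lambda^r|N_L(F'_\lambda)|_r\le C_1\epsilon\sum_ev(e)^r\le C_2\epsilon\,|\Sigma_1|_r,\]
with $C_2$ independent of $\epsilon$. This proves the claim.

Suppose the set of bad chambers is not negligible. By Lemma \ref{thin} and the claim, there are bad chambers $d_k$ such that all panels within $k$ of $f(d_k)$ are regular for $v$, and all panels within $k$ of $d_k$ are regular for $\bar v$. Take a limit $g$ along $(d_k)$. We may assume that the translates of $\bar f$ converge to a coarse inverse of $g$, and that the chambers $\gamma_k^{-1}c$ and $\gamma_k'c'$ define orientations $\omega$ and $\omega'$.

Let $A\in\cA_\omega$. By Lemma \ref{flip}(1) and \eqref{section}, the support of $g_*[A]$ satisfies the hypothesis of Lemma \ref{flip}(4) for $\omega'$. By Lemma \ref{contain}, $g_*[A]=\pm[A']$ for some $A'\in\cA_{\omega'}$. The same reasoning applies to the inverse of $g$. By Proposition \ref{apart}, $g$ is at finite distance from an isometry, so some $d_k$ is good. This contradiction shows that Lemma \ref{global} applies.
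\end{proof}

We return to a general coarse embedding $f$. Write $\Sigma_1=X\times Y$ and $\Sigma_2=X'\times Y'$, where $X$ and $X'$ collect the factors of exponent $\tau$. An empty product is a point. The inequality $\tau(\Gamma_1)\le\tau(\Gamma_2)$ implies $\dim X\le\dim X'$.

\begin{lemma}\label{split}
Every set $E\subset\Sigma_1$ that is not negligible contains a sequence along which $f$ has a limit at finite distance from a product $\phi\times g_Y$, where $\phi:X\to X'$ is an isometry and $g_Y:Y\to Y'$ is a coarse embedding.
\end{lemma}

\begin{proof}
The total weight of $Y$ is finite at $r=r_0$. By dominated convergence, the intersection of $E$ with some slice $X\times\{y_0\}$ is not negligible. There are only countably many choices of $c$, $\cU$ and $R$ in Lemma \ref{thin}. Choose a sequence in this intersection that eventually avoids each of the corresponding sets. Take a limit $g$ along it, using automorphisms $\gamma_k$ that act trivially on $Y$.

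On a regular panel $v_\cU$ is either everywhere positive or everywhere zero. So for each $\cU$, positivity of $v_\cU$ propagates along the slices $X'\times\{y'\}$ throughout larger and larger balls. We draw two consequences. Let $T$ be the projection to $Y'$ of the image of $g$.

\smallskip
(a) {\em The set $X'\times T$ lies within $2R_0$ of the image of $g$.} Indeed, $v_{\cA_c}$ is positive at some chamber within $R_0$ of each image point. It stays positive along the slice through that chamber, and by \eqref{upper} it is positive only within $R_0$ of the image.

\smallskip
(b) {\em If the $Y'$-coordinates of $g(x_1,y_1)$ and $g(x_2,y_2)$ are within $D$ of each other, then $\dist(y_1,y_2)$ is bounded in terms of $D$.} Choose $R$ with $\rho_-(R)>D+2R_0$. If $\dist(y_1,y_2)$ is large, some apartment of $Y$ contains $y_1$ and misses $B(y_2,R)$. Take $c\in X\times\{y_1\}$, and let $\cU$ consist of the members of $\cA_c$ that miss $X\times B(y_2,R)$. Apartments of a product are products of apartments, so $\cU$ is of the permitted form and its members cover $X\times\{y_1\}$. Thus $v_\cU$ is positive within $R_0$ of $f\gamma_k(x_1,y_1)$. For large $k$ it is then positive within $D+R_0$ of $f\gamma_k(x_2,y_2)$. By Lemma \ref{chain}(1), a member of $\cU$ passes within $R$ of $\gamma_k(x_2,y_2)$. This is a contradiction.

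\smallskip
By (a), $g$ has a coarse inverse defined on $X'\times T$. By (b), after a bounded change it has the form $(x',t)\mapsto(h_t(x'),\kappa(t))$. The maps $h_t:X'\to X$ are coarse embeddings with common control functions, and any two are at finite distance. By Lemma \ref{chain}, $\dim X=\dim X'$ and $h_{t*}$ does not depend on $t$. Choose a chamber $x_0$ in the support of $h_{t*}[A']$, for some apartment $A'$ of $X'$. It is uniformly near the image of every $h_t$.

Let $g_Y(y)$ be the $Y'$-coordinate of $g(x_0,y)$. By (b) this is a coarse embedding, and by the choice of $x_0$ the point $g_Y(\kappa(t))$ is uniformly near $t$. If $g(x,y)=(x',t)$, then $\kappa(t)$ is uniformly near $y$, so $t$ is uniformly near $g_Y(y)$. Hence $g$ is at finite distance from a map $(x,y)\mapsto(g_y(x),g_Y(y))$. The map $g_y$ is a coarse inverse of $h_{g_Y(y)}$. So the $g_y$ are quasi-isometries with common control functions, and any two are at finite distance. By Proposition \ref{equal} they are all at finite distance from one isometry $\phi$, and by Lemma \ref{match} this distance is uniformly bounded.
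\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We induct on the rank, the case of rank zero being trivial. Suppose the set of bad chambers is not negligible. Lemma \ref{split} gives a limit along bad chambers that is at finite distance from $\phi\times g_Y$. Since $X\cong X'$, the complexes $Y$ and $Y'$ again satisfy the hypotheses of the theorem, and they have smaller dimension. By induction $g_Y$ is at finite distance from an isometry. So the limit is too, and one of the chambers in the sequence is good. This is a contradiction. The theorem now follows from Lemma \ref{global}, and the bound on the distance from Lemma \ref{match}. An isometry identifies vertex links, so $\Gamma_1\cong\Gamma_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The first statement is a case of Theorem \ref{main}. It shows that the composition $W_\Gamma\to G\to W_\Gamma$ is coarsely surjective. So $G\to W_\Gamma$ is coarsely surjective, and hence a quasi-isometry. It transports the left translations of $G$ to quasi-isometries of $\Sigma_\Gamma$ with common constants, each uniformly near an isometry. This isometry is unique: an isometry of bounded displacement fixes every cycle, hence every chamber, and so is trivial. We obtain an action of $G$ whose orbit maps are quasi-isometries, so it is proper and cocompact.
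\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The Davis complex of a factor of rank one is a regular tree of finite valence at least three, and all such trees are quasi-isometric. So (3) implies (2), which implies (1).

Assume (1). The ranks agree by Lemma \ref{chain}, and by symmetry we may assume $\tau(\Gamma_1)\le\tau(\Gamma_2)$. If $\Gamma_2$ has a factor of positive exponent, apply Lemma \ref{split} with $E=\Sigma_1$. It gives $X\cong X'$ and a coarse embedding $Y\to Y'$, to which the same step applies. We repeat this until all remaining factors of $\Gamma_2$ have exponent zero. By the inequality, the same then holds for $\Gamma_1$. The factors of exponent zero are those of rank one, so (3) follows.
\end{proof}

\section{Examples of non-rigid maps}

We finish by showing that each hypothesis of Theorem \ref{main} is needed.

If $\Gamma\in\cB$ has a factor of rank one, then $\Sigma_\Gamma$ has a regular tree as a direct factor. This tree admits quasi-isometric self-embeddings that are not coarsely surjective, and hence so does $\Sigma_\Gamma$. The first statement of Corollary \ref{cor1} therefore characterizes $\cB_0$ within $\cB$.

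If a coarse embedding is at finite distance from an isometry, then $\Gamma_1\cong\Gamma_2$, so the conditions on ranks and exponents hold. Coarse embeddings that violate them do exist, because an induced subgraph gives a convex subcomplex of the Davis complex. For instance, the building of $\mathbb F_q^{n+1}$ is an induced subgraph of the building of $\mathbb F_{q^2}^{n+1}$, whose exponent is half as large. It is also an induced subgraph of the building of $\mathbb F_q^{n+2}$, whose rank is larger. We do not determine for which of the remaining pairs $\Gamma_1,\Gamma_2$ a coarse embedding exists.

Finally, the lower control function cannot be replaced by a bound on the size of fibers. Fix a generator $s$ of $W_\Gamma$, with $\Gamma\in\cB_0$, and send each $w\in W_\Gamma$ to the shorter of $w$ and $sw$. This map is 1-Lipschitz and two-to-one. Its image lies on one side of a hyperplane, so it is not at finite distance from any isometry.

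\end{document}
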